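\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\UH}{\mathbb H}
\newcommand{\fA}{\mathsf A}
\newcommand{\fB}{\mathsf B}
\newcommand{\fS}{\mathsf S}
\newcommand{\fX}{\mathsf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Slope}{Slope}
\DeclareMathOperator{\Arg}{Arg}
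\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Lim}{Lim}

\title{Euclidean criteria for the slopes of trajectories\\ of holomorphic semigroups: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which properties of the slope set of a parabolic semigroup of holomorphic self-maps of the unit disk can be recognized by an elementary (first-order) condition on the Euclidean shape of its planar domain. We prove that the trajectories reach the Denjoy--Wolff point orthogonally if and only if the domain is asymptotically mirror symmetric, and that this criterion and the known criteria for tangential approach generate all the possible ones. As a corollary, no elementary condition characterizes convergence with a definite slope, and convergence with a prescribed slope $\theta$ has an elementary characterization exactly when $\theta\in\{0,\pm\pi/2\}$.
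\end{abstract}

\tableofcontents

\section{Introduction}

By a \textsl{semigroup in $\D$} we mean a family $(\varphi_t)_{t\ge0}$ of holomorphic self-maps of the unit disk that depends continuously on $t$ and satisfies $\varphi_0=\mathrm{id}_\D$ and $\varphi_{t+s}=\varphi_t\circ\varphi_s$. The standard facts recalled in this section can be found in~\cite{BCD}. If the maps $\varphi_t$ have no common fixed point in $\D$, the semigroup is called \textsl{non-elliptic}. All its trajectories $t\mapsto\varphi_t(z)$ then tend to one point $\tau\in\partial\D$, the Denjoy--Wolff point (\textsl{DW-point}). The slope problem asks from which directions they do so.

\begin{definition}
The \textsl{slope set} $\Slope[t\mapsto\varphi_t(z),\tau]$ consists of all limit points of $\Arg(1-\overline\tau\varphi_t(z))$ as $t\to+\infty$. It is a compact subinterval of $[-\pi/2,\pi/2]$. If it reduces to a point, the trajectory is said to have a \textsl{definite slope}.
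\end{definition}

A non-elliptic semigroup is linearized by its \textsl{Koenigs function}, a univalent map $h:\D\to\C$ with $h\circ\varphi_t=h+it$. The \textsl{planar domain} $\Omega:=h(\D)$ is \textsl{starlike at infinity}, i.e.\ $\Omega+it\subset\Omega$ for $t\ge0$. Every domain $\Omega\ne\C$ with this property arises in this way, and it determines the semigroup up to conjugation.

If $\Omega$ lies in a vertical half-plane, then every trajectory has a definite slope. The remaining semigroups are the parabolic ones of zero hyperbolic step. Their planar domains form the class
\[
\mathfrak D:=\{\Omega\subsetneq\C:\ \Omega\text{ is a domain starlike at infinity and }\Re\Omega=\R\}.
\]
For these semigroups the slope set does not depend on the initial point~\cite{CD}, so we may denote it by $\Slope(\Omega)$. It can be a non-degenerate interval \cite{CDG15,Bet,Kel}. Contreras, D\'iaz-Madrigal and Gumenyuk~\cite{CDG} point out, as an important open problem, the task of recognizing from the geometry of $\Omega$ whether $\Slope(\Omega)$ is a point or an interval of a given kind.

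Several Euclidean conditions are known. The slope is $0$ if $\partial\Omega$ lies in a vertical half-strip~\cite{Bet}, or if $\Omega$ lies between two translates of a sector symmetric about a vertical line~\cite{BCDG}. More generally, there is a definite slope whenever the left and right angular extents of $\Omega$ have positive limits~\cite{CDG}. None of these conditions is necessary. Bracci, Contreras, D\'iaz-Madrigal, Gaussier and Zimmer~\cite{BCDGZ} found necessary and sufficient Euclidean conditions for the extreme slopes $\pm\pi/2$ and for non-tangential convergence. For the other slopes, the characterizations in \cite{BCDG,Zar} use the hyperbolic metric of an auxiliary domain.

All the Euclidean conditions just quoted are \textsl{elementary}: they can be written using points, distances, angles, elementary functions, suprema and limits (Definition~\ref{D_elem}). In this paper we solve the above problem completely within the class of elementary conditions. First, we prove that $\Slope(\Omega)=\{0\}$ if and only if $\Omega$ is asymptotically mirror symmetric (Theorem~\ref{T_orth}). Together with~\cite{BCDGZ}, this gives an elementary criterion for each of the five statements
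\begin{equation}\label{E_five}
\begin{gathered}
\Slope(\Omega)=\{0\},\qquad \Slope(\Omega)=\{\tfrac\pi2\},\qquad \Slope(\Omega)=\{-\tfrac\pi2\},\\
\tfrac\pi2\in\Slope(\Omega),\qquad -\tfrac\pi2\in\Slope(\Omega).
\end{gathered}
\end{equation}
Our main result, Theorem~\ref{T_main}, says that the list is complete: \emph{a property of the slope set has an elementary characterization if and only if it is a Boolean combination of the statements~\eqref{E_five}}. In particular, the existence of a definite slope has no elementary characterization, even among domains bounded by Lipschitz graphs.

The special role of the slope $0$ has a simple origin. A definite slope means that the limits of the rescaled Koenigs function, defined on a half-plane, send a ray into a straight line. If the ray is orthogonal to the boundary, the reflection principle turns this into a relation between pairs of boundary points. For any other ray, the constraint cannot be detected from a bounded number of boundary points. We show that an elementary condition, at a generic domain, reacts only to a bounded number of boundary points.

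The use of kernels of rescaled domains follows~\cite{CDG}, and building a domain from widely separated scales goes back to \cite{CDG15,Bet}. Several ideas come from real geometry. The test point argument of Section~\ref{S_fast} adapts the collapse theorem of Benedikt and Libkin~\cite{BL} to the fast sequences of Friedman and Miller~\cite{FM}. Lemma~\ref{L_max} is a variant of the projection formula in~\cite{BDLS}. Approximation of definable sets with a hierarchy of small parameters appears in~\cite{GV}, and the independence of finitely many jets of a generic function is exploited in~\cite{LeG}. We prove the versions that we need.

The paper is organized as follows. Section~\ref{S_elem} defines elementary conditions. Section~\ref{S_sym} describes asymptotic symmetry by means of kernel convergence. Sections~\ref{S_stab} and~\ref{S_fast} contain two general results on elementary conditions, and Section~\ref{S_test} constructs the domains to which we apply them. The main results are proved in Section~\ref{S_main}, and Section~\ref{S_ex} gives examples.

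\section{Elementary conditions}\label{S_elem}

A subset of $\R^n$ is called \textsl{definable} if it belongs to the structure $\R_{\mathrm{an},\exp}$. This is the smallest collection of sets closed under Boolean operations, products and projections that contains the semialgebraic sets, the graph of $\exp$, and the graphs over $[-1,1]^n$ of all functions real-analytic near that cube. A function is definable if its graph is. Thus algebraic operations, $\exp$, $\log$, real powers, $\arctan$, and $\sin$ and $\cos$ on bounded intervals are definable.

\begin{definition}\label{D_elem}
An \textsl{$\Omega$-formula} is a finite expression built from the atomic conditions
\[
(x_1,\dots,x_n)\in A\quad(A\text{ definable}),\qquad x+iy\in\Omega,
\]
by means of ``and'', ``or'', ``not'' and quantifiers over real variables. A formula without free variables is a \textsl{sentence}. A property of domains $\Omega\in\mathfrak D$ is \textsl{elementary} if there is an $\Omega$-sentence that holds for exactly those $\Omega\in\mathfrak D$ which have the property.
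\end{definition}

Suprema, infima, limits and derivatives can be written with quantifiers, so they may be used freely and nested to any finite depth. In particular, elementary conditions may involve the boundary distance functions of~\cite{BCDGZ},
\[
\delta^\pm_{\Omega,p}(t):=\min\big\{t,\ \inf\{|w-p-it|:\ w\notin\Omega,\ \pm\Re(w-p)\ge0\}\big\},
\]
and the angular extents of~\cite{CDG},
\[
\alpha^\pm_{\Omega,p}(t):=\sup\{\alpha\in(0,\pi]:\ p+ite^{\mp i\theta}\in\Omega\text{ for all }\theta\in[0,\alpha]\}.
\]

\begin{remark}
The definition does not allow conformal invariants of $\Omega$, integrals, series, or quantifiers over integers, curves or functions, and our negative results say nothing about conditions that use them. Some restriction is unavoidable, since $\Slope(\Omega)$ can be read off from harmonic measure in~$\Omega$.
\end{remark}

\begin{theorem}[{\cite[Theorem~1.1]{BCDGZ}}]\label{T_BCDGZ}
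Let $(\varphi_t)$ be a non-elliptic semigroup with DW-point $\tau$ and planar domain $\Omega$. Let $z\in\D$, $p\in\Omega$ and $t_n\to+\infty$. Then $\Arg(1-\overline\tau\varphi_{t_n}(z))$ tends to $\pi/2$ (resp.\ to $-\pi/2$) if and only if $\delta^+_{\Omega,p}(t_n)/\delta^-_{\Omega,p}(t_n)$ tends to $0$ (resp.\ to $+\infty$).
\end{theorem}

Consequently, the last four statements in~\eqref{E_five} are elementary.

We will use the following consequences of the o-minimality and the exponential boundedness of $\R_{\mathrm{an},\exp}$; see \cite{vdD,DM94,DM96}. Here $\exp_n$ is the $n$-th iterate of $\exp$.
\begin{itemize}
\item[(O1)] A definable subset of $\R$ is a finite union of points and intervals. A definable function on an interval is piecewise monotone. In a definable family, the number of pieces is bounded in both cases.
\item[(O2)] A definable set is a Boolean combination of closed definable sets, and its boundary is a null set. A definable function on $\R^n$ is $C^1$ outside a closed definable null set.
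\item[(O3)] A definable family of non-empty sets has a definable selection.
\item[(O4)] If $T:\R^k\times\R\to\R$ is definable, then there is $n\in\N$ such that for every $x\in\R^k$ we have $T(x,t)<\exp_n(t)$ for all sufficiently large $t$.
\end{itemize}
By (O1), a bounded definable function of $\lambda\in(0,1)^l$ has an iterated limit
\[
\Lim_\lambda:=\lim_{\lambda_1\to0^+}\cdots\lim_{\lambda_l\to0^+}.
\]
A statement holds \textsl{eventually} in $\lambda$ if for all small $\lambda_1$, for all small $\lambda_2$ (depending on $\lambda_1$), and so on, it is true. Finitely many statements that hold eventually do so simultaneously.

\section{Kernel convergence and asymptotic symmetry}\label{S_sym}

Let $(\varphi_t)$ be a non-elliptic semigroup with DW-point $\tau$, Koenigs function $h$ and planar domain $\Omega$. The function $F:=i(\tau+h^{-1})/(\tau-h^{-1})$ maps $\Omega$ conformally onto the upper half-plane~$\UH$. For $p=h(z)$ we have $F(p+it)\to\infty$ as $t\to+\infty$, and $\Im F(p+it)$ is non-decreasing by Wolff's lemma. Moreover,
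\begin{equation}\label{E_slopeF}
\Slope[t\mapsto\varphi_t(z),\tau]\ \text{ is the cluster set of }\ \tfrac\pi2-\arg F(p+it)\ \text{ as }t\to+\infty.
\end{equation}
Adding a real constant to $F$ does not affect these statements.

\begin{definition}\label{D_sym}
A point $w$ is \textsl{$\eps$-visible} in $\Omega$ from $w_0\in\Omega$ if the open $\eps|w-w_0|$-neighbourhood of the segment $[w_0,w]$ lies in $\Omega$. Given $p\in\Omega$, let $w^*$ be the mirror image of $w$ in the vertical line through~$p$. We call $\Omega$ \textsl{asymptotically symmetric} w.r.t.\ $p$ if for every $\eps>0$ there is $T>0$ such that $w^*\in\Omega$ whenever $w$ is $\eps$-visible from $p+it$ for some $t>T$.
\end{definition}

This is clearly an elementary condition. In the rest of the section we assume that $p=0$. For a sequence $t_n\to+\infty$ put $d_n:=\dist(it_n,\partial\Omega)$ and $\Omega_n:=(\Omega-it_n)/d_n$. Define conformal maps $g_n:\UH\to\Omega_n$ by
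\begin{equation}\label{E_gn}
g_n^{-1}(w):=\frac{F(it_n+d_nw)-\Re F(it_n)}{\Im F(it_n)}.
\end{equation}
Then $g_n(i)=0$ and $\dist(0,\partial\Omega_n)=1$. By Koebe's theorems, after passing to a subsequence, $(g_n)$ converges locally uniformly to a univalent function $g$. We call $\Omega_*:=g(\UH)$ a \textsl{limit domain} of~$\Omega$. Carath\'eodory's kernel theorem \cite[Sect.~1.4]{Pom} gives the following.
\begin{itemize}
\item[(K1)] Every compact subset of $\Omega_*$ lies in $\Omega_n$ for large $n$, and $g_n^{-1}\to g^{-1}$ uniformly on it.
\item[(K2)] Every domain that contains $0$ and lies in $\Omega_n$ for large $n$ is contained in $\Omega_*$.
\end{itemize}
Applying (K2) to $\bigcup_{s\ge0}(U+is)$, where $U\ni0$ is a relatively compact subdomain of $\Omega_*$, we see that $\Omega_*$ is starlike at infinity.

\begin{proposition}\label{P_sym}
The domain $\Omega$ is asymptotically symmetric w.r.t.\ $0$ if and only if all its limit domains are symmetric about the imaginary axis.
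\end{proposition}

\begin{proof}
Suppose that $\Omega$ is asymptotically symmetric, and let $w$ belong to a limit domain $\Omega_*$. We claim that $[is,w]\subset\Omega_*$ for large $s>0$. Let $I$ be the closed interval between $0$ and $\Re w$. Since $\Omega_*$ is starlike at infinity and contains a path from $0$ to $w$, it contains $\{x+iy:x\in I,\ y\ge y_0\}$ for some $y_0$. It also contains $\{x+iy:|x-\Re w|<r,\ y\ge\Im w\}$ for some $r>0$. For large $s$ these two sets cover $[is,w]$.

By (K1), there are $\eps>0$ and a disk $U_w\ni w$ such that, for large $n$, all points of $U_w$ are $\eps$-visible in $\Omega_n$ from $is$. The point $is$ corresponds to $i(t_n+sd_n)\in\Omega$, so $U_w^*\subset\Omega_n$ for large~$n$. Cover a path from $0$ to $w$ in $\Omega_*$ by finitely many such disks and apply (K2) to the mirror image of their union. This gives $w^*\in\Omega_*$.

Conversely, suppose that $\Omega$ is not asymptotically symmetric. Then there are $\eps>0$, $t_n\to+\infty$ and points $w_n$ that are $\eps$-visible in $\Omega_n$ from $0$, with $w_n^*\notin\Omega_n$. Since $\dist(0,\partial\Omega_n)=1$, we have $1\le|w_n|\le1/\eps$. We may assume that $w_n\to w$ and $g_n\to g$. The $\eps/2$-neighbourhood of $[0,w]$ lies in $\Omega_n$ for large $n$, so $w\in\Omega_*$ by (K2). On the other hand, $w^*\notin\Omega_*$ by (K1).
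\end{proof}

\section{Stability of elementary conditions}\label{S_stab}

A function $f:\R\to\C$ will be called \textsl{admissible} if it is bounded, Lipschitz and definable. We define \textsl{$f$-formulas} as in Definition~\ref{D_elem}, with the atomic condition $f(x)=y_1+iy_2$ in place of $x+iy\in\Omega$. The truth value of an $f$-formula $\fA$ at $x\in\R^n$ is denoted by $[\fA](x;f)\in\{0,1\}$.

Consider an affine family of admissible functions
\begin{equation}\label{E_family}
f^w=f_*+w_1f_1+\dots+w_Nf_N,\qquad w\in\R^N.
\end{equation}
Let $\Sigma_K\subset\R^N$ be the closure of the set of vectors
\[
\Big(\Re\sum_{j=1}^Kc_jf_k(x_j)\Big)_{k=1}^N,\qquad c_j\in\C,\ x_j\in\R.
\]
This set is definable and invariant under multiplication by real numbers, and $\Sigma_K+\Sigma_L\subset\Sigma_{K+L}$. We say that a locally Lipschitz definable function $G(x,w)$ on $\R^n\times\R^N$ has \textsl{rank at most $K$} if $\nabla_wG\in\Sigma_K$ almost everywhere.

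\begin{remark}\label{R_span}
Let $G=\Phi(x,G_1,\dots,G_k)$ with $\Phi$ Lipschitz and definable. At a point where $G$ and all the $G_j$ are differentiable, a direction in $w$ annihilated by every $\nabla_wG_j$ is annihilated by $\nabla_wG$. Hence $\nabla_wG$ is a linear combination of the $\nabla_wG_j$. Therefore, if $G_j$ has rank at most $K_j$, then $G$ has rank at most $K_1+\dots+K_k$.
\end{remark}

\begin{lemma}\label{L_max}
If $P(x,y,w)$, with $y\in\R$, has rank at most $K$ and $c>0$, then $H(x,w):=\max_{|y|\le c}P(x,y,w)$ has rank at most $2K$.
\end{lemma}

\begin{proof}
Write $\xi=(x,w)$ and $P=P(\xi,y)$. By (O3), there is a definable maximizer $y(\xi)$. By (O2), it is enough to work on an open set $U$ where $y$ is $C^1$ and either is constant or satisfies $|y|<c$. Put $P_r(\xi):=P(\xi,y(\xi)+r)$.

By Fubini's theorem and (O1), for almost every $\xi\in U$ and all but finitely many $r$, the function $P$ is $C^1$ near $(\xi,y(\xi)+r)$ and
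\[
\nabla_wP_r(\xi)=A(r)+B(r)\nabla_wy(\xi),\qquad A(r)\in\Sigma_K,\quad B(r):=\partial_rP_r(\xi).
\]
These gradients are locally bounded and definable in $r$, so they have limits as $r\to0^\pm$. Since $P_r\to H$ locally uniformly, dominated convergence shows that both limits are the distributional gradient $\nabla_wH$, for almost every $\xi$.

If $y$ is constant, we get $\nabla_wH=\lim A(r)\in\Sigma_K$. If $|y|<c$, then $r\mapsto P_r(\xi)$ has a local maximum at $0$, and (O1) gives $B(r)\le0\le B(-r)$ for small $r>0$. Choose $t_r\in[0,1]$ with $t_rB(r)+(1-t_r)B(-r)=0$. Then
\[
\nabla_wH=\lim_{r\to0^+}\big(t_rA(r)+(1-t_r)A(-r)\big)\in\Sigma_{2K}.\qedhere
\]
\end{proof}

The essential point in the next statement is that $K$ does not depend on the family~\eqref{E_family}.

\begin{proposition}\label{P_normal}
For every $f$-formula $\fA(x)$ there are $l,K\in\N$ and a function $G(\lambda,x;f)\in[0,1]$, defined for $\lambda\in(0,1)^l$, $x\in\R^n$ and admissible $f$, with the following properties.
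\begin{itemize}
\item[(A)] $\Lim_\lambda G(\lambda,x;f)=[\fA](x;f)$ for all $x$ and $f$.
\item[(B)] For fixed $\lambda$, the function $G$ is Lipschitz in $f$ for the supremum norm, uniformly in~$x$. It is also Lipschitz in $x$, with a constant depending only on $\lambda$ and on a bound for the Lipschitz constant of~$f$.
\item[(C)] For every family~\eqref{E_family}, the function $G(\lambda,x;f^w)$ is definable in $(\lambda,x,w)$ and, for each fixed $\lambda$, has rank at most $K$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on the formula and write $t_+:=\max\{t,0\}$. By (O2), we may assume that the sets $A$ in the atomic conditions are closed. For the two kinds of atomic conditions take
\[
\big(1-\dist(x,A)/\lambda\big)_+\qquad\text{and}\qquad\big(1-|f(x)-y_1-iy_2|/\lambda\big)_+ .
\]
For a negation take $1-G$. For a conjunction take $\min\{G_1,G_2\}$, with disjoint lists of parameters~$\lambda$. Properties (A) and (B) are clear, and (C) follows from Remark~\ref{R_span}.

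It remains to treat $\exists y\,\fA(x,y)$. Let $G$ and $K$ correspond to $\fA$, and omit $x$ and $f$ from the notation. Put
\begin{gather*}
Q(y):=\max\{G(\lambda,y-\rho),\,G(\lambda,y),\,G(\lambda,y+\rho)\},\\
H(\rho,\lambda,\lambda',\mu):=\max_{|y|\le1/\rho}\Big(Q(y)-\frac1\mu\min\big\{|y|,\,|2G(\lambda',y)-1|\big\}\Big).
\end{gather*}
Considering $y=0$, we see that $H\in[0,1]$. The function $H$ satisfies (B). By Remark~\ref{R_span} and Lemma~\ref{L_max}, it satisfies (C) with the constant $8K$.

To prove (A), let $S$ be the definable set of those $y$ for which $\fA$ holds. As $\mu\to0^+$, $H$ tends to the maximum of $Q$ over the compact set
\[
Z(\lambda'):=\{y\in[-1/\rho,1/\rho]:\ y=0\ \text{ or }\ G(\lambda',y)=\tfrac12\}.
\]
The functions $\dist(\cdot,Z(\lambda'))$ are $1$-Lipschitz and form a definable family, so each of their successive limits exists and is locally uniform. Hence $Z_*:=\Lim_{\lambda'}Z(\lambda')$ exists in the Hausdorff metric, and $\Lim_{\lambda'}\max_{Z(\lambda')}Q=\max_{Z_*}Q$.

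\smallskip\noindent\textit{Claim: $Z_*$ is finite and contains $0$ and $\partial S\cap(-1/\rho,1/\rho)$.}
By (O1), the sets $Z(\lambda')$ have at most $M$ components, with $M$ independent of $\lambda'$. Suppose that $Z_*$ has $M+1$ points, and separate them by $M$ non-zero numbers $c_j$. Since $\Lim_{\lambda'}G(\lambda',c_j)\in\{0,1\}$, eventually $Z(\lambda')$ omits all the $c_j$. Eventually it also meets each of the $M+1$ complementary intervals, which is impossible. Next, a point of $\partial S\cap(-1/\rho,1/\rho)$ has arbitrarily near it points $y_1\in S$ and $y_2\notin S$. Eventually $G(\lambda',y_1)>\frac12>G(\lambda',y_2)$, so $Z(\lambda')$ meets the segment between $y_1$ and~$y_2$. This proves the claim.

\smallskip
Since $Z_*$ is finite and independent of $\lambda$, the limit $\Lim_\lambda\max_{Z_*}Q$ equals $1$ if $Z_*+\{-\rho,0,\rho\}$ meets $S$, and equals $0$ otherwise. If $S=\emptyset$, it is $0$. If $S=\R$, it is $1$. In the remaining case pick $y_0\in\partial S$. By (O1), for all small $\rho$ one of the points $y_0$, $y_0\pm\rho$ lies in $S$, so the value is $1$. Letting $\rho\to0^+$, we obtain (A).
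\end{proof}

For each $f$-sentence $\fX$ we fix a number $K(\fX)$ given by Proposition~\ref{P_normal}.

\begin{proposition}\label{P_stab}
Let $\fX$ be an $f$-sentence, let $K:=K(\fX)$, and let $f_*,f_0,f_1,\dots,f_N$ be admissible. Suppose that there is $C>0$ such that for all $x_1,\dots,x_K\in\R$ one can find $c\in\R^N$ with
\begin{equation}\label{E_interp}
|c|\le C\qquad\text{and}\qquad\sum_{k=1}^Nc_kf_k(x_j)=f_0(x_j),\quad j=1,\dots,K.
\end{equation}
Then for almost every $s\in[-1,1]^N$, the truth value of $\fX$ for $f_*+uf_0+\sum_{k=1}^Ns_kf_k$ is the same for all $u$ in a neighbourhood of $0$.
\end{proposition}

\begin{proof}
Denote this truth value by $T(s,u)$, and let $G(\lambda;s,u)$ be given by Proposition~\ref{P_normal}. By~\eqref{E_interp}, every vector $(\xi_0,\xi_1,\dots,\xi_N)\in\Sigma_K$ satisfies $|\xi_0|\le C|(\xi_1,\dots,\xi_N)|$. Hence $|\partial_uG|\le C|\nabla_sG|$ almost everywhere.

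By (O1), as a function of any single $s_k$, $G$ has at most $M$ intervals of monotonicity, where $M$ is independent of all the other variables, including $\lambda$. Since $0\le G\le1$, the integral of $|\nabla_sG|$ over $[-1,1]^N$ is at most $2^{N-1}NM$. Therefore
\[
\int_{[-1,1]^N}|G(\lambda;s,u)-G(\lambda;s,0)|\,ds\le 2^{N-1}NMC\,|u|.
\]
By dominated convergence, applied to each successive limit, the same inequality holds with $T$ in place of~$G$. By (O1), for every $s$ the function $T(s,\cdot)$ is constant on small intervals to the right and to the left of $0$. Letting $u\to0^\pm$, we conclude that both constants equal $T(s,0)$ for almost every~$s$.
\end{proof}

\section{Elementary conditions along a fast sequence}\label{S_fast}

Put $R_1:=100$, $R_{n+1}:=\exp_n(R_n)$ and $E_\nu:=\{R_n:n\ge\nu\}$. Call a definable set $A\subset\R^l$ \textsl{large} if for all large $t_1$, for all large $t_2$ (depending on $t_1$), and so on, we have $(t_1,\dots,t_l)\in A$. By (O1), exactly one of the sets $A$ and $\R^l\setminus A$ is large.

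\begin{lemma}\label{L_large}
If $A\subset\R^l$ is large, then for some $\nu$ it contains all strictly increasing $l$-tuples of elements of~$E_\nu$.
\end{lemma}

\begin{proof}
This is clear for $l=1$. Let $l\ge2$, and let $A'$ be the large set of those $t'=(t_1,\dots,t_{l-1})$ for which $(t',t)\in A$ for all large $t$. For $t'\in A'$ let $T(t')$ be the least $T\ge0$ such that $(t',t)\in A$ for all $t>T$. By (O4), there is $n$ for which the set $\{t'\in A':T(t')<\exp_n(t_{l-1})\}$ is large. By induction, this set contains all strictly increasing $(l-1)$-tuples from some $E_\nu$, and we may take $\nu\ge n$. It remains to note that $t_l\ge\exp_n(t_{l-1})$ for any elements $t_{l-1}<t_l$ of $E_\nu$.
\end{proof}

An \textsl{$(f,E)$-formula} is defined like an $f$-formula, but may also contain atomic conditions $x\in E$. We will interpret $E$ as one of the sets $E_\nu$.

\begin{proposition}\label{P_fast}
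For every $(f,E)$-sentence $\fS$ there is a countable set $\mathcal X$ of $f$-sentences with the following property. For every admissible $f_*$ there is $\fX\in\mathcal X$, true for $f_*$, such that if an admissible $f$ satisfies $\fX$, then $\fS$ has the same truth value for $(f,E_\nu)$ and for $(f_*,E_\nu)$ for all large~$\nu$.
\end{proposition}

\begin{proof}
We use only formulas whose atomic sets are those occurring in $\fS$, the order relation, and the graphs of addition and multiplication. Let $\mathcal X$ be the countable set of $f$-sentences of this kind. Fix~$f_*$.

\smallskip\noindent\textit{Claim: for every $(f,E)$-formula $\fA(x)$ there are a sentence $\fX\in\mathcal X$ true for $f_*$, an $f$-formula $\fB(x,r)$ and quantifiers $Q_j\in\{\exists,\forall\}$ such that}
\begin{equation}\label{E_active}
\fA(x)\iff Q_1r_1\in E_\nu\ \cdots\ Q_kr_k\in E_\nu\ \ \fB(x,r)
\end{equation}
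\textit{for all $x$, all $\nu$, and all admissible $f$ satisfying $\fX$.}

\smallskip
This is clear for atomic formulas, since $x\in E$ means $\exists r\in E\,(x=r)$. The form~\eqref{E_active} is preserved by Boolean operations, because the quantifiers can be moved to the front. So assume the claim for $\fA(x,y)$, with $\fB(x,y,r)$, and consider $\exists y\,\fA(x,y)$.

For $f=f_*$, by (O1), the sets $\{y:\fB(x,y,r)\}$ have at most $M$ boundary points, with $M$ independent of $(x,r)$. This assertion is a sentence in $\mathcal X$, and we add it to $\fX$. For $1\le j\le M+1$, let $b_j(x,r)$ be the $j$-th boundary point if there is one, and $0$ otherwise. These functions are given by $f$-formulas. Fix $f$, $x$ and $\nu$, and put
\[
D:=\{b_j(x,r):\ 1\le j\le M+1,\ r\in E_\nu^k\}.
\]
By~\eqref{E_active}, the truth value of $\fA(x,y)$ is constant on each component of $\R\setminus\overline D$.

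Let $d\in\overline D$, say $d=\lim_nb_j(x,r^{(n)})$. Passing to a subsequence, we may assume that each coordinate of $r^{(n)}$ is constant or tends to $+\infty$, and that the order relations between the coordinates do not depend on~$n$. If all coordinates are constant, then $d\in D$. Otherwise, denote the distinct escaping coordinates by $t_1<\dots<t_l$. Then $b_j$ becomes a definable function $\widetilde b(t_1,\dots,t_l)$, with $x$ and the constant coordinates as parameters. By Lemma~\ref{L_large}, for no $\eps>0$ is the set $\{|\widetilde b-d|\ge\eps\}$ large. Thus $d$ is the unique number such that $\{|\widetilde b-d|<\eps\}$ is large for all $\eps>0$. This describes $d$ as a function of $x$ and the constant coordinates by an $f$-formula; we give the function the value $0$ where no such number exists.

There are finitely many choices of $j$, of the escaping coordinates and of their order. So there are finitely many functions $c_i(x,r)$, given by $f$-formulas independent of $f$, $x$ and $\nu$, whose values for $r\in E_\nu^k$ cover $\overline D$. Consider the finite list of test functions
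\[
c_i(x,r')\pm1,\qquad \tfrac12\big(c_i(x,r')+c_j(x,r'')\big).
\]
Their values for $r',r''\in E_\nu^k$ include every point of $\overline D$ and a point of each component of $\R\setminus\overline D$. Hence $\exists y\,\fA(x,y)$ is equivalent to the disjunction, over the test functions $\eta$, of the statements
\[
\exists r',r''\in E_\nu^k\ \ Q_1r_1\in E_\nu\cdots Q_kr_k\in E_\nu\ \ \fB\big(x,\eta(x,r',r''),r\big).
\]
This proves the claim.

\smallskip
Now apply the claim to $\fS$. We may assume that $k\ge1$. Each order type of $k$-tuples, with distinct entries $t_1<\dots<t_l$, turns $\fB(r)$ into a formula in $(t_1,\dots,t_l)$. The assertion that this formula defines a large set is a sentence in $\mathcal X$. Add to $\fX$ this sentence or its negation, whichever holds for $f_*$, for each of the finitely many order types. If $f$ satisfies $\fX$, then by Lemma~\ref{L_large}, for large $\nu$, the formula $\fB$ defines the same subset of $E_\nu^k$ for $f$ as for $f_*$. The conclusion follows from~\eqref{E_active}.
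\end{proof}

\section{Test domains starlike at infinity}\label{S_test}

Throughout this section we fix numbers $a,b$ with
\begin{equation}\label{E_ab}
-\tfrac\pi2\le a\le b,\qquad |b|<\tfrac\pi2,\qquad (a,b)\ne(0,0).
\end{equation}
We distinguish \textit{Case~I}, where $a<b$, and \textit{Case~II}, where $a=b\ne0$.

Let $\zeta_b:=ie^{-ib}$ and $m(\zeta):=(\zeta-\zeta_b)/(\zeta+\zeta_b)$. Then $m$ maps $\overline\UH\cup\{\infty\}$ onto a closed disk~$\Delta$, and the ray $\{r\zeta_b:r>0\}$ onto $(-1,1)$. The circle $\Gamma:=\partial\Delta$ passes through $m(0)=-1$ and $m(\infty)=1$, and $0$ is an interior point of $\Delta$. If $b\ne0$, then $\Gamma$ differs from its complex conjugate, so these two circles meet only at $\pm1$, and do so transversally.

For an entire function $q$ put $\|q\|:=\max_{z\in\Delta}\big(|q(z)|+|(1-z^2)q'(z)|\big)$. Fix $\eps_0>0$ with $|b|+3\eps_0<\pi/2$ and, in Case~I, with $b-2\eps_0>a$. In Case~I choose $\beta>0$ with $\beta\|1-z^2\|\le\eps_0/4$. In Case~II put $\beta:=0$. Finally, let $\theta:=b-\beta$, and let $\mathcal Q$ be the set of entire functions $q$ with $q(\pm1)=0$ and $\|q\|\le\eps_0$. For $q\in\mathcal Q$ define
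\[
g_q(\zeta):=e^{i\theta}\zeta\exp q(m(\zeta)),\qquad\zeta\in\overline\UH.
\]

Since $\zeta m'=(1-m^2)/2$, the modulus $|g_q'|$ is bounded above and below, and $|\arg g_q'|\le|b|+3\eps_0<\pi/2$. Hence $g_q$ is univalent and maps $\UH$ onto $\{x+iy:y>\psi_q(x)\}$, where $\psi_q$ is Lipschitz and $\psi_q(0)=0$. Since $q(\pm1)=0$, the function $\sigma_q(x):=\psi_q(x)-x\tan\theta$ is $o(|x|)$ both as $x\to0$ and as $|x|\to\infty$.

On each semicircle $|\zeta|=r$, the function $\arg g_q(\zeta)=\theta+\arg\zeta+\Im q(m(\zeta))$ increases with $\arg\zeta$, with derivative at least $1/2$, from a value below $\pi/2$ to a value above $\pi/2$. So there is a unique $\vartheta_q(r)\in(-\pi/2,\pi/2)$ such that $g_q(ire^{-i\vartheta_q(r)})$ lies on the positive imaginary axis. The same formula gives the following properties.
\begin{itemize}
\item[(P1)] $\vartheta_q$ is continuous, $|\vartheta_q-\theta|\le\eps_0$, and $\vartheta_q(r)\to\theta$ as $r\to0$ and as $r\to+\infty$.
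\item[(P2)] $\vartheta_q(r)-b$ has the same sign as $\Im q(m(r\zeta_b))-\beta$.
\item[(P3)] $b(q):=\sup_r\vartheta_q(r)$ satisfies $|b(q_1)-b(q_2)|\le2\|q_1-q_2\|$.
\end{itemize}

We now place a copy of $g_q(\UH)$ at each scale $R\in E_\nu$. Let $\Lambda(x):=(1-|x|)_+$. Put $d(R):=\tan\theta-\tan a$ if $a>-\pi/2$, and $d(R):=\sqrt{\log R}$ if $a=-\pi/2$. Define $\Psi(0):=0$ and
\begin{align*}
\kappa(r)&:=\tan\theta-\sum_{R\in E_\nu}d(R)\,\Lambda\Big(\frac{\log r}{\log R}-3\Big),\\
\Psi(x)&:=x\kappa(|x|)+\sum_{R\in E_\nu}\Lambda\Big(\frac{2\log|x|}{\log R}-2\Big)\,R\,\sigma_q(x/R),\\
\Omega(q,\nu)&:=\{x+iy:\ y>\Psi(x)\}\in\mathfrak D.
\end{align*}
The terms with index $R$ vanish unless $R^{1/2}\le|x|\le R^4$, and these ranges are pairwise disjoint. The function $\Psi$ is continuous, and it is Lipschitz if $a>-\pi/2$.

\begin{remark}\label{R_def}
The function $f:=q\circ m|_\R$ is admissible, and $|f|\le1$. The graph of $\psi_q$ is the set $\{e^{i\theta}\xi\exp f(\xi):\xi\in\R\}$. Moreover, at most one $R\in E_\nu$ contributes to $\Psi(x)$ for each~$x$. Hence the condition $x+iy\in\Omega(q,\nu)$ is expressed by an $(f,E)$-formula that does not depend on $q$ or~$\nu$.
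\end{remark}

\begin{lemma}\label{L_slope}
If $q\in\mathcal Q$ and $\vartheta_q\ge a$, then $\Slope(\Omega(q,\nu))=[a,b(q)]$ for every $\nu$.
\end{lemma}

\begin{proof}
The domain $\Omega:=\Omega(q,\nu)$ is a Jordan domain in the Riemann sphere. We normalize the map $F$ in~\eqref{E_slopeF} by $F(0)=0$. The slope set is the cluster set of $\Theta(t):=\pi/2-\arg F(it)$. The number $\arg F(it)/\pi$ is the harmonic measure at $i$ of the left half of the graph of $\Psi_t(x):=\Psi(tx)/t$, relative to the domain above this graph.

This harmonic measure is continuous under locally uniform convergence of continuous functions vanishing at~$0$. Indeed, after the transformation $w\mapsto1/(w+i)$ the graphs become Jordan curves with uniformly convergent parametrizations. By Rad\'o's theorem \cite[Theorem~2.11]{Pom}, the normalized Riemann maps then converge uniformly on~$\overline\D$.

Since $r\kappa'(r)\to0$ and $\kappa(r)=o(r)$ as $r\to+\infty$, we have $x\kappa(t|x|)-x\kappa(t)\to0$ locally uniformly in $x\in\R$ as $t\to+\infty$. The sum in the definition of $\Psi$ is bounded by a constant times~$|x|$. Every sequence $t_n\to+\infty$ has a subsequence of one of the following three types.

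\smallskip\noindent(i) $t_n/R_{k_n}\to c\in(0,+\infty)$ for suitable $k_n$. Then $\kappa(t_n)=\tan\theta$ for large $n$, and $\Psi_{t_n}(x)\to\psi_q(cx)/c$ locally uniformly. Hence $\Theta(t_n)\to\pi/2-\arg g_q^{-1}(ic)$. As $c$ varies, these limits run through the range of~$\vartheta_q$.

\smallskip\noindent(ii) $\dist(\log t_n,\log E_\nu)\to+\infty$ and $\kappa(t_n)\to\kappa_*\in\R$. Since $\sigma_q(x)=o(|x|)$ at $0$ and at infinity, $\Psi_{t_n}(x)\to\kappa_*x$ locally uniformly. Hence $\Theta(t_n)\to\arctan\kappa_*\in[a,\theta]$.

\smallskip\noindent(iii) $\kappa(t_n)\to-\infty$, which is possible only if $a=-\pi/2$. Then $\Psi_{t_n}(x)\to+\infty$ for each $x<0$, while $\Psi(x)\le Cx$ for all $x\ge0$. Thus $\delta^-_{\Omega,i}(t_n-1)=o(t_n)$, and $\delta^+_{\Omega,i}(t_n-1)/t_n$ is bounded below. By Theorem~\ref{T_BCDGZ}, $\Theta(t_n)\to-\pi/2$.

\smallskip
Since $\theta\le b(q)$, it follows that $\Slope(\Omega)\subset[a,b(q)]$. The slope set contains the range of $\vartheta_q$, and the sequence $t_n=R_n^3$ shows that it contains $a$. Being a closed interval, it equals $[a,b(q)]$.
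\end{proof}

Next we choose the functions $q$. Let $V$ be the following real vector space:
\begin{itemize}
\item in Case~I, the complex polynomials divisible by $z^2(1-z^2)$;
\item in Case~II, the real polynomials divisible by $1-z^2$.
\end{itemize}
Choose a basis $(v_k)_{k\ge1}$ of $V$, and rescale it so that
\[
\|v_k\|\le2^{-k}\eps_0/4,\qquad\max_{|z|\le k}|v_k(z)|\le2^{-k},\qquad|\Im v_k(z)|\le2^{-k}\beta z^2\ \text{ for }z\in[-1,1].
\]
For $s\in[-1,1]^\N$ and $K\in\N$ put
\[
q_s(z):=i\beta(1-z^2)+\sum_{k\ge1}s_kv_k(z),\qquad\chi_K(z):=i(1-z^2)^{K^2+1}.
\]
Then $q_s+u\chi_K\in\mathcal Q$ for all real $u$ with $|u|\,\|\chi_K\|\le\eps_0/2$.

\begin{lemma}\label{L_move}
Fix $s$, $K$, and $u_0>0$ with $u_0\|\chi_K\|\le\eps_0/2$. There is $\eta>0$ such that for every $b'\ge a$ with $|b'-b|<\eta$ one can find $u\in(-u_0,u_0)$ with
\[
\Slope(\Omega(q_s+u\chi_K,\nu))=[a,b']\qquad\text{for all }\nu.
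\]
Moreover, $\Slope(\Omega(q_s,\nu))=[a,b]$ for all $\nu$.
\end{lemma}

\begin{proof}
Let $q:=q_s+u\chi_K$. For $z\in(-1,1)$ we have
\[
\Im q(z)-\beta\le u(1-z^2)^{K^2+1}.
\]
Equality holds at $z=0$, and in Case~II it holds for all $z$. By (P2), $b(q)=b$ for $u=0$ and $b(q)>b$ for $u>0$. In Case~I, (P1) and (P2) give $b(q)<b$ for $u<0$, and $\vartheta_q\ge b-2\eps_0>a$ for all~$u$. In Case~II, (P2) gives $\vartheta_q\ge a$ for $u\ge0$. Now apply (P3), the intermediate value theorem and Lemma~\ref{L_slope}.
\end{proof}

The next lemma says that the perturbation $\chi_K$, which changes the slope set, cannot be told apart from the perturbations in $V$, which do not, by looking at $K$ boundary points. This is where the assumption $(a,b)\ne(0,0)$ is used.

\begin{lemma}\label{L_interp}
For every $K$ there are $N$ and $C$ such that for any $z_1,\dots,z_K\in\Gamma$ one can find $c\in\R^N$ with $|c|\le C$ and $\sum_{k=1}^Nc_kv_k(z_j)=\chi_K(z_j)$ for $j=1,\dots,K$.
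\end{lemma}

\begin{proof}
Call a polynomial \textsl{bounded} if its degree and coefficients are bounded independently of the points $z_j$. Let $\Pi(z):=\prod_j(z-z_j)$. It is enough to find a bounded polynomial $W$ divisible by $\Pi$ such that $\chi_K-W\in V$.

\smallskip\noindent\textit{Case I.} Since $0\notin\Gamma$, the first-order Taylor polynomial $L$ of $1/\Pi$ at $0$ is bounded. The polynomial $1-\Pi L$ is divisible by $z^2$, so we can take $W:=\chi_K\Pi L$.

\smallskip\noindent\textit{Case II.} Write $P^\#(z):=\overline{P(\overline z)}$. Since $\Gamma$ and its conjugate meet only at $\pm1$, and transversally, we have $1-z_j^2=c_{jk}(z_j-\overline{z_k})$ with uniformly bounded numbers $c_{jk}$. Therefore, for all $j,k$,
\[
1-z^2=-(z+z_j+c_{jk})(z-z_j)+c_{jk}(z-\overline{z_k}).
\]
Multiply these $K^2$ identities and expand the right-hand side. In each term, either a factor $z-z_j$ is chosen for every $j$, or there is $j$ for which the factor $z-\overline{z_k}$ is chosen for every $k$. So each term is divisible by $\Pi$ or by $\Pi^\#$, and
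\[
(1-z^2)^{K^2}=\Pi Y_1+\Pi^\#Y_2
\]
with bounded $Y_1,Y_2$. For $Y:=(Y_1+Y_2^\#)/2$ we get $(1-z^2)^{K^2}=\Pi Y+(\Pi Y)^\#$. Take $W:=2i(1-z^2)\Pi Y$. Then
\[
\chi_K-W=(1-z^2)\,i\big((\Pi Y)^\#-\Pi Y\big)
\]
has real coefficients and belongs to $V$.
\end{proof}

\section{Main results}\label{S_main}

We begin with the criterion for orthogonal convergence, which holds for all non-elliptic semigroups.

\begin{theorem}\label{T_orth}
Let $(\varphi_t)$ be a non-elliptic semigroup in $\D$ with DW-point $\tau$, Koenigs function $h$ and planar domain $\Omega$, and let $z\in\D$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Slope[t\mapsto\varphi_t(z),\tau]=\{0\}$;
\item[(ii)] $\Omega$ is asymptotically symmetric w.r.t.\ $h(z)$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $h(z)=0$. Let $g=\lim g_n$ and $\Omega_*=g(\UH)$ be as in Section~\ref{S_sym}, and put $\gamma(s):=g^{-1}(is)$ for $s\ge0$.

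\smallskip\noindent\textit{Proof of (i) $\Rightarrow$ (ii).} By~\eqref{E_slopeF}, $\Re F(it)/\Im F(it)\to0$. Hence~\eqref{E_gn} and (K1) give
\[
\gamma(s)=\lim_{n\to\infty}\frac{F(i(t_n+sd_n))}{\Im F(it_n)},
\]
and this limit is purely imaginary. Thus $g$ maps a segment of the imaginary axis into the imaginary axis. By the identity principle, $g(-\overline\zeta)=-\overline{g(\zeta)}$ in $\UH$, so $\Omega_*$ is symmetric. Now (ii) follows from Proposition~\ref{P_sym}.

\smallskip\noindent\textit{Proof of (ii) $\Rightarrow$ (i).} By Proposition~\ref{P_sym}, $\Omega_*$ is symmetric. So $\gamma$ is fixed pointwise by an anticonformal involution of $\UH$, and therefore lies on a hyperbolic geodesic. The curve $\gamma$ is injective, starts at $i$ and leaves every compact subset of $\UH$. Moreover, $\Im\gamma\ge1$, because $\Im F(it)$ is non-decreasing. Hence $\gamma$ runs upwards along the imaginary axis, and
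\[
\lim_{n\to\infty}\frac{d_nF'(it_n)}{\Im F(it_n)}=(g^{-1})'(0)=\frac{\gamma'(0)}{i}>0.
\]
Every sequence $t_n\to+\infty$ has a subsequence to which this applies, so $\arg F'(it)\to0$ as $t\to+\infty$. In other words, $\frac{d}{dt}\Re F(it)=o\big(\frac d{dt}\Im F(it)\big)$. Integrating and using $F(it)\to\infty$, we obtain $\arg F(it)\to\pi/2$.
\end{proof}

The next theorem shows that no elementary condition can locate an endpoint of the slope set, apart from the cases in~\eqref{E_five}.

\begin{theorem}\label{T_pairs}
Let $\fS$ be an $\Omega$-sentence, and let $a,b$ satisfy~\eqref{E_ab}. There is $\eta>0$ such that for every $b'\ge a$ with $|b'-b|<\eta$ there exist $\Omega_0,\Omega_1\in\mathfrak D$ with
\[
\Slope(\Omega_0)=[a,b],\qquad\Slope(\Omega_1)=[a,b'],
\]
for which $\fS$ has the same truth value. If $a>-\pi/2$, both domains can be taken to be bounded by Lipschitz graphs.
\end{theorem}

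\begin{proof}
By Remark~\ref{R_def}, there is an $(f,E)$-sentence $\fS'$ such that $\Omega(q,\nu)$ satisfies $\fS$ if and only if $(q\circ m|_\R,E_\nu)$ satisfies $\fS'$. Let $\mathcal X$ be the countable set given by Proposition~\ref{P_fast} for~$\fS'$.

Equip $[-1,1]^\N$ with the product of normalized Lebesgue measures. For $\fX\in\mathcal X$, let $T_\fX(s,u)$ be the truth value of $\fX$ for the function $(q_s+u\chi_{K(\fX)})\circ m|_\R$. Call $s$ \textsl{stable} for $\fX$ if $T_\fX(s,\cdot)$ is constant near~$0$. By (O1), this means that $T_\fX(s,\pm1/j)=T_\fX(s,0)$ for all large $j\in\N$. By parts (A) and (B) of Proposition~\ref{P_normal}, $T_\fX(\cdot,u)$ is an iterated pointwise limit of continuous functions. Hence the stable points form a Borel set.

Take $N$ from Lemma~\ref{L_interp} for $K=K(\fX)$, and fix the coordinates $s_k$ with $k>N$. Proposition~\ref{P_stab} applies to $f_0:=\chi_K\circ m$ and $f_k:=v_k\circ m$, $1\le k\le N$, with the remaining terms of $q_s\circ m$ as $f_*$. It shows that $s$ is stable for almost every $(s_1,\dots,s_N)$. By Fubini's theorem, almost every $s$ is stable for $\fX$. Since $\mathcal X$ is countable, we can fix one $s$ that is stable for all $\fX\in\mathcal X$.

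Now apply Proposition~\ref{P_fast} to $f_*:=q_s\circ m|_\R$. Let $\fX$ be the resulting sentence, and put $K:=K(\fX)$. Since $\fX$ holds for $f_*$ and $s$ is stable, there is $u_0>0$ such that $\fX$ holds for $(q_s+u\chi_K)\circ m|_\R$ whenever $|u|<u_0$. We may assume that $u_0\|\chi_K\|\le\eps_0/2$. For each such $u$ and all large $\nu$, the sentence $\fS$ has the same truth value for
\[
\Omega_0:=\Omega(q_s,\nu)\qquad\text{and}\qquad\Omega_1:=\Omega(q_s+u\chi_K,\nu).
\]
It remains to choose $\eta$ and $u$ by Lemma~\ref{L_move}.
\end{proof}

The statements~\eqref{E_five} divide the compact subintervals of $[-\pi/2,\pi/2]$ into seven \textsl{types}:
\begin{itemize}
\item[(1)--(4)] the individual sets $\{0\}$, $\{\pi/2\}$, $\{-\pi/2\}$ and $[-\pi/2,\pi/2]$;
\item[(5)] the intervals $[-\pi/2,b]$ with $|b|<\pi/2$;
\item[(6)] the intervals $[a,\pi/2]$ with $|a|<\pi/2$;
\item[(7)] the compact subintervals of $(-\pi/2,\pi/2)$, including single points, other than $\{0\}$.
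\end{itemize}

\begin{theorem}\label{T_main}
Let $\mathcal P$ be any family of compact subintervals of $[-\pi/2,\pi/2]$. The property ``$\,\Slope(\Omega)\in\mathcal P$'' of domains $\Omega\in\mathfrak D$ is elementary if and only if $\mathcal P$ is a union of some of the types {\rm(1)--(7)}.
\end{theorem}

\begin{proof}
By Theorems~\ref{T_BCDGZ} and~\ref{T_orth}, the five statements~\eqref{E_five} are elementary. Hence so are their Boolean combinations, which proves the sufficiency.

Suppose that the property is elementary. Write $I\sim I'$ if both intervals belong to $\mathcal P$ or neither does. For fixed $a\in[-\pi/2,\pi/2)$, the numbers $b$ satisfying~\eqref{E_ab} form an interval $J_a$. By Theorem~\ref{T_pairs}, membership of $[a,b]$ in $\mathcal P$ is a locally constant function of $b\in J_a$. Therefore
\[
[a,b]\sim[a,b']\qquad\text{for all }b,b'\in J_a.
\]
Reflection in the imaginary axis preserves elementary properties and changes the sign of the slope set. So the same statement holds with the two endpoints interchanged.

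It follows that all intervals of type (5) are equivalent, and so are all intervals of type~(6). If $[a,b]$ and $[a',b']$ are of type (7), choose $c$ with $\max\{0,b,b'\}<c<\pi/2$. Then
\[
[a,b]\sim[a,c]\sim[a',c]\sim[a',b'].
\]
Thus $\mathcal P$ is a union of types.
\end{proof}

\begin{corollary}\label{C_main}
For parabolic semigroups of zero hyperbolic step, the following hold.
\begin{itemize}
\item[(A)] No elementary condition on the planar domain is equivalent to the existence of a definite slope.
\item[(B)] Convergence with a prescribed slope $\theta$ is an elementary property if and only if $\theta\in\{0,\pm\pi/2\}$.
\item[(C)] Let $0<|\theta|<\pi/2$. If an elementary condition is sufficient for a definite slope, then it fails for some domain with slope set $\{\theta\}$. If it is necessary for the slope set to be $\{\theta\}$, then it holds for some domain without a definite slope. In both cases the domain can be taken to be bounded by a Lipschitz graph.
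\end{itemize}
\end{corollary}

\begin{proof}
Assertions (A) and (B) follow from Theorem~\ref{T_main}. For (C), apply Theorem~\ref{T_pairs} with $a=b=\theta$ and $b'>\theta$.
\end{proof}

\section{Examples}\label{S_ex}

The first example applies Theorem~\ref{T_orth} to domains whose angular extents may oscillate or tend to zero.

\begin{example}
Let $\omega_\pm:(0,+\infty)\to(0,+\infty)$ be continuous, increasing and unbounded, with $\omega_+(y)/\omega_-(y)\to1$ as $y\to+\infty$. Then
\[
\Omega:=\{x+iy:\ y>0,\ -\omega_-(y)<x<\omega_+(y)\}
\]
has slope set $\{0\}$. Indeed, suppose that $w=x+iy$ is $\eps$-visible from $it$ and $w^*\notin\Omega$, say with $x>0$. Put $\ell:=|w-it|$. Then $y\ge\eps\ell\ge\eps\dist(it,\partial\Omega)$, and the last quantity tends to $+\infty$ with~$t$. Moreover,
\[
(1+\eps)\,\omega_-(y)\le(1+\eps)x\le x+\eps\ell\le\omega_+(y),
\]
which is impossible for large $t$.
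\end{example}

The second example shows that the symmetry in Theorem~\ref{T_orth} cannot be expressed through the boundary distance functions and the angular extents at a given base point.

\begin{example}
Let $L:=\bigcup_{n\in\mathbb Z}\{x+iy:\ |x|=2^n,\ y\le2^{n+1}\}$, and put
\[
\Omega_0:=\UH\setminus L,\qquad\Omega_1:=\big(\UH\cup\{\Re w>0\}\big)\setminus L.
\]
The two domains agree in $\UH$, and every circle centred at $0$ meets $L$ in both open upper quadrants. Hence they have the same functions $\delta^+=\delta^-$ and $\alpha^+=\alpha^-$ w.r.t.\ $p=0$. The domain $\Omega_0$ is symmetric, so $\Slope(\Omega_0)=\{0\}$.

On the other hand, the segment $[11i,\frac32-i]$ lies in $\Omega_1$, and $2\Omega_1=\Omega_1$. So there is $\eps>0$ such that $2^n(\frac32-i)$ is $\eps$-visible from $11\cdot2^ni$ for all $n$. The mirror images of these points are not in $\Omega_1$. By Theorem~\ref{T_orth}, $\Slope(\Omega_1)\ne\{0\}$.
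\end{example}

The last example is an explicit instance of Corollary~\ref{C_main}\,(C) for the sufficient condition of~\cite{CDG}.

\begin{example}
In Section~\ref{S_test} take $a=b\ne0$ and $q(z):=c(1-z^2)$ with a small $c>0$. By (P2), $\vartheta_q\equiv b$. Hence $\Omega:=\Omega(q,1)$ has slope set $\{b\}$ by Lemma~\ref{L_slope}. The proof of that lemma shows that $\Omega/R_n$ converges to $g_q(\UH)$, while $\Omega/R_n^3$ converges to $e^{ib}\UH$. These limits differ, because $g_q$ fixes $0$ and $\infty$ and is not linear.

The angular extents of $\Omega$ are bounded below, since $\partial\Omega$ is a Lipschitz graph. If both had limits, the domains $\Omega/r$ would converge to a single kernel as $r\to+\infty$; see \cite[Sect.~3]{CDG}. Thus the trajectories have the definite slope $b$, although at least one of the angular extents has no limit.
\end{example}

\end{document}
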